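\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\BG}{\mathrm{BondGraph}}
\newcommand{\Corel}{\mathrm{FinCorel}}
\newcommand{\Lag}{\mathrm{LagRel}}
\newcommand{\Rel}{\mathrm{FinRel}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Pair}{\mathrm{Pair}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Src}{\mathrm{Src}}
\newcommand{\Lp}{\mathrm{Loop}}
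\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\cu}{\mathrm{cup}}
\newcommand{\ca}{\mathrm{cap}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\w}{\mathbf w}

\title{Circuits, Bond Graphs, and Groupoids:\\ Comparing and Presenting the Two Behaviors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bond graph has two behaviors: one relates efforts and flows, and the other relates the potentials and currents in a circuit of ideal wires. Coya's thesis states that a natural transformation connects them, and conjectures presentations for two props that underlie them. We determine the relationship between these behaviors exactly. We find all pairs of behaviors that come from a single bond graph. The proposed transformation is only lax natural, and we give a formula for the defect of each naturality square. No other choice of components, and no other way of wiring the junctions, makes it natural. For every field we give a complete presentation of the prop whose equations are those valid for both behaviors, and we do the same for all fields at once. For a fixed field this prop has exactly two proper nontrivial quotients, which are the two behaviors. Both conjectures are false as stated, and we prove corrected versions. The first is missing exactly one equation. Our main tool is an interpretation of bond graphs as relations on the arrows of a groupoid.
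\end{abstract}

\section{Introduction}

Engineers have used the bond graphs of Paynter \cite{Pa} alongside circuit diagrams for over sixty years, and the translation between the two is an old subject \cite{PO}. More recently both have been treated as morphisms in props, that is, strict symmetric monoidal categories generated by one object. The behavior of a network is then its image under a functor. Baez and Fong \cite{BF} and Baez, Coya and Rebro \cite{BCR} did this for circuits. Coya and Fong \cite{CF} presented the prop $\Corel$ of corelations, which describes circuits of ideal wires. Baez and Erbele \cite{BE} and Bonchi, Soboci\'nski and Zanasi \cite{BSZ} presented the prop $\Rel_k$ of linear relations over a field $k$.

Coya \cite{C1,C2} brought bond graphs into this picture. He constructed a functor $F$ into the prop $\Lag_k$ of Lagrangian relations, recording efforts and flows, and a functor $G$ into $\Corel$, recording how wires are joined. Their images are called $\Lag_k^\circ$ and $\Corel^\circ$. His prop $\BG$ is meant to have just the equations that hold in both images. The final theorem of his thesis \cite[Thm.~5.4.4]{C2} asserts that there is a natural transformation $\alpha\maps F\Rightarrow KG$, where $K$ assigns potentials and currents to a corelation. He also conjectures presentations of $\Corel^\circ$ and $\Lag_k^\circ$ \cite[Conj.~5.2.5, 5.3.3]{C2}. We know of no later work that settles these conjectures or compares the two functors further.

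\subsection{Circuits and bond graphs}

A bond stands for a pair of wires. A $0$-junction connects bonds in parallel and a $1$-junction connects them in series. Take a $1$-junction with three bonds. Leave one of them open, and attach the other two to a $0$-junction that has one external bond. The junction equations say that the external effort is arbitrary and the external flow is zero, as for an open circuit. But in the actual circuit two pairs of wires are both in series and in parallel, and this shorts the external terminals.

Circuit theorists know this phenomenon as the failure of the port condition, which Brune's test is designed to detect; see \cite{W} for the distinction between terminals and ports. We shall see that it contradicts the existence of $\alpha$. Our goal is to find the exact statement that takes its place.

\subsection{Plan of the paper}

Section \ref{sec:junctions} recalls the two behaviors. A bond graph $f$ determines a directed graph $\Gamma_f$, whose edges are its ports, and a subspace $L_f$ of efforts. In Section \ref{sec:groupoids} we interpret bond graphs in groupoids, and prove in Theorem \ref{thm:image} that a pair $(\Gamma,L)$ occurs if and only if $L$ is defined over the prime field and contains the cut space of $\Gamma$. These pairs are the morphisms of a prop $\BG_k$, whose equations are precisely those valid for both behaviors.

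In Section \ref{sec:compare}, Theorem \ref{thm:lax} shows that $\alpha$ is lax natural and computes the defect of every naturality square. In Section \ref{sec:present}, Theorem \ref{thm:present} gives a complete presentation of $\BG_k$, as well as versions that do not depend on $k$. In Section \ref{sec:quot} we prove that the following are the only quotients of $\BG_k$:
\[
\xymatrix@R=8pt{
& \Lag_k^\circ \ar[dr] & \\
\BG_k \ar[ur]^-{F}\ar[dr]_-{G} & & \text{the terminal prop.}\\
& \Corel^\circ \ar[ur] &
}
\]
We then settle both conjectures in Theorem \ref{thm:conj}, and show in Theorem \ref{thm:nogo} that no rewiring of the junctions admits a natural transformation.

Several of our ingredients are borrowed. Heunen, Contreras and Cattaneo \cite{HCC} identified groupoids with special dagger Frobenius monoids in relations. Reading string diagrams as logical formulas is developed in \cite{BPS,BSS}, where inequalities between diagrams are available; we must work with equations alone. Lemma \ref{lem:chase} adapts the chase from database theory \cite{MMS}. Lemma \ref{lem:groupoid} follows the idea of Larson and Sweedler \cite{LS} that a nondegenerate integral yields an antipode. Eliminating variables by Smith normal form is classical in the model theory of abelian groups \cite{Pr}.

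\section{$1$- and $0$-junctions}\label{sec:junctions}

Let $\cB$ be the free prop on the generators
\[ M,M'\maps 2\to1,\qquad I,I'\maps 0\to1,\qquad D,D'\maps1\to2,\qquad E,E'\maps1\to0. \]
Unprimed letters are $1$-junctions and primed letters are $0$-junctions. We call a morphism $f\maps m\to n$ a \define{bond graph}, and its $m+n$ inputs and outputs its \define{ports}. The dagger reflects diagrams, so $D=M^\dagger$, $E=I^\dagger$, and likewise with primes. The prop $\BG$ of \cite{C2} is a quotient of $\cB$ through which $F$ and $G$ factor, so questions of naturality are the same for both props.

\subsection{The two behaviors}

The symmetric monoidal dagger functor $G\maps\cB\to\Corel$ gives each port $x$ two terminals $s(x)$ and $t(x)$. If $M$ has inputs $x,y$ and output $z$, then $G(M)$ joins $s(x)$ to $s(z)$, $t(x)$ to $s(y)$, and $t(y)$ to $t(z)$. The corelation $G(M')$ joins the three terminals $s$, and also the three terminals $t$. Finally $G(I)$ joins its two terminals and $G(I')$ does not. We regard $G(f)$ as a directed graph $\Gamma_f$. Its vertices are the parts of the partition and its edges are the ports, with $x$ going from $s(x)$ to $t(x)$. It has no isolated vertices.

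For an abelian group $V$ we define a relation $L_f(V)\subseteq V^{m+n}$ functorially in $f$. Here $M$ is addition, $I$ is $\{0\}$, $M'$ is $\{(x,x,x)\}$, $I'$ is all of $V$, and the dagger is the converse of relations. Let $k$ be a field with prime field $k_0$. Since tensoring over a field is exact,
\begin{equation}\label{eq:flat}
L_f(V)=L_f(k_0)\otimes V\qquad\text{for every vector space $V$ over $k_0$.}
\end{equation}

Given a linear relation $L$ from $k^m$ to $k^n$, let $L^\perp$ consist of the pairs $(j,j')$ with $e\cdot j=e'\cdot j'$ for all $(e,e')\in L$. Let $\widehat L$ be the Lagrangian relation with efforts in $L$ and flows in $L^\perp$. Taking annihilators preserves composition, so $L\mapsto\widehat L$ is a faithful symmetric monoidal dagger functor. By comparing on generators, the functors of \cite{C2} are
\[ F(f)=\widehat{L_f(k)},\qquad K(c)=\widehat{\Phi(c)}, \]
where $\Phi(c)$ is the space of potentials that are constant on each part of the corelation $c$. In particular $K$ is faithful, and $F(f)$ carries the same information as $L_f(k_0)$.

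\begin{definition}
The prop \define{$\BG_k$} is the quotient of $\cB$ in which $f$ and $g$ are identified if and only if $G(f)=G(g)$ and $F(f)=F(g)$.
\end{definition}

The following equations, taken from \cite[Thms.~5.1.1, 5.1.2, 5.2.3]{C2}, will be called the \define{junction laws} (J):
\begin{itemize}
\item $(M',I',D',E')$ is an extraspecial commutative Frobenius monoid;
\item $(M,I,D,E)$ is an extraspecial symmetric Frobenius monoid;
\item $(M,I,D',E')$ and $(M',I',D,E)$ are weak bimonoids \cite{PS}, and $E'I=\id_0=EI'$.
\end{itemize}

\subsection{Formulas}

Let $\cP$ be a quotient of $\cB$ satisfying (J). Modulo the laws for $0$-junctions, string diagrams are hypergraphs with an interface \cite{BGKSZ}, and we write them as formulas. Each connected cluster of $0$-junctions and wires becomes a variable. Each $1$-junction becomes an atom $M(x,y,z)$, $D(z,x,y)$, $I(x)$ or $E(x)$, with inputs listed first. Ports are free variables, ports in the same cluster are linked by atoms $(x=y)$, and all other variables are bound by $\exists$. We write conjunction as juxtaposition, the empty conjunction as $\top$, and tuples in boldface. Conversely, any formula $\exists\uu\,\varphi_0(\x,\uu)$ describes a bond graph, once we say which free variables are inputs. We write $\varphi\equiv\psi$ for equality in $\cP$.

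The laws for $0$-junctions let us reorder conjuncts and quantifiers, rename bound variables, move a quantifier past a conjunct that does not involve it, and substitute along an equality. They also give $(x=x)\equiv\top$, $\exists u\,\top\equiv\top$ and $\exists u\,(u=x)\varphi(u)\equiv\varphi(x)$. An equation may be used inside a larger formula, and its free variables may be identified. We may \emph{not} assume $\varphi\varphi\equiv\varphi$ or $\varphi\,\exists u\,\varphi\equiv\varphi$. It is safest to think of $\exists$ as a sum over an index.

In this notation the weak bimonoid laws for $(M,I,D',E')$ give
\begin{align}
M(x,y,z)M(x,y,z')&\equiv M(x,y,z)(z=z'),\label{W1}\\
\exists u,w\,M(x,y,u)M(u,z,w)&\equiv\exists u,v\,M(x,y,u)M(y,z,v),\label{W2}\\
I(a)I(c)M(a,c,b)&\equiv I(a)(a=b)(b=c),\label{W3}
\end{align}
and the law $E'I=\id_0$ says $\exists o\,I(o)\equiv\top$.

\section{Bond graphs as relations on groupoids}\label{sec:groupoids}

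We compose arrows from left to right and identify objects with their identity arrows. In a nonempty groupoid every formula defines a relation on arrows: $M(x,y,z)$ and $D(z,x,y)$ mean $xy=z$, while $I(x)$ and $E(x)$ mean that $x$ is an identity. The laws (J) hold in this interpretation. For the Frobenius laws see \cite{HCC}; the others are immediate from the axioms of a category.

Let $\Pair(X)$ be the groupoid with object set $X\ne\emptyset$ and exactly one arrow $(a,b)$ from $a$ to $b$. Every nonempty connected groupoid with vertex group $V$ is isomorphic to some $\Pair(X)\times V$. For a directed graph $\Gamma$ and a function $\phi$ from its vertices to an abelian group $V$, put $d\phi(x)=\phi(s(x))-\phi(t(x))$. The \define{cut space} $\Cut(\Gamma,V)$ is the group of all these $d\phi$.

\begin{lemma}\label{lem:semantics}
Let $V$ be abelian. A tuple of arrows of $\Pair(X)\times V$ satisfies $f$ if and only if its $V$-component lies in $L_f(V)$ and its other component comes from a function from the vertices of $\Gamma_f$ to $X$. Moreover $\Cut(\Gamma_f,V)\subseteq L_f(V)$.
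\end{lemma}

\begin{proof}
A formula holds in a product if and only if it holds in each factor. For the factor $V$ the claim is the definition of $L_f(V)$. Sending a corelation to the set of $X$-valued functions constant on its parts is a symmetric monoidal functor to relations. Its composite with $G$ agrees on generators with the interpretation in $\Pair(X)$, so they agree everywhere. Finally, $(a,b)\mapsto a-b$ is a functor $\Pair(V)\to V$, and functors preserve the truth of formulas. This gives the inclusion.
\end{proof}

Thus the two behaviors are two extreme cases of one interpretation: $G$ comes from groupoids with trivial vertex groups, and $F$ from groupoids with one object.

To build bond graphs with prescribed behaviors we use the formula
\[ \Ar(a;v,w)=I(v)I(w)M(v,a,a)M(a,w,a), \]
which says that $a$ is an arrow from $v$ to $w$. Let $\Gamma$ be a finite directed graph, possibly with isolated vertices. Take a variable $x$ for each edge, variables $v$ and $y_v$ for each vertex, and one more variable $o$. The \define{cone} on $\Gamma$ is the formula
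\[ C_\Gamma=I(o)\prod_v\Ar(y_v;o,v)\prod_x\Ar(x;s(x),t(x)). \]
Each edge then gives a loop $\bar x=y_{s(x)}\,x\,y_{t(x)}^{-1}$ at $o$. For an integer vector $c$ we write $c\cdot\bar\x$ for the loop $\prod_x\bar x^{c_x}$, and we write $0$ for the trivial loop. An equation between such words abbreviates a formula in $M$ and $I$, with a bound variable for each inverse and each partial product.

In $\Pair(X)\times V$, let $e$ be the $V$-component of $\x$ and $\eta$ that of $\y$. Then
\begin{equation}\label{eq:gauge}
\text{the $V$-component of }\bar\x\text{ is }e+d\eta.
\end{equation}

\begin{theorem}\label{thm:image}
Let $\Gamma$ be a directed graph without isolated vertices whose edges are $m+n$ given ports, and let $L\subseteq k_0^{m+n}$ be a subspace. There is a bond graph $f\maps m\to n$ with $\Gamma_f=\Gamma$ and $L_f(k_0)=L$ if and only if $\Cut(\Gamma,k_0)\subseteq L$.
\end{theorem}

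\begin{proof}
The condition is necessary by Lemma \ref{lem:semantics}. Conversely, choose finitely many integer vectors $c$ that span the annihilator of $L$ over $k_0$, and set
\[ N_{\Gamma,L}(\x)=\exists o,\vv,\y\ \ C_\Gamma\prod_c(c\cdot\bar\x=0). \]
In $\Pair(X)$ the last conditions are automatic, so the graph of $N_{\Gamma,L}$ is $\Gamma$. In the group $k_0$, by \eqref{eq:gauge}, the formula defines $L+\Cut(\Gamma,k_0)=L$.
\end{proof}

So the morphisms of $\BG_k$ are these pairs $(\Gamma,L)$. Taking $L=k_0^{m+n}$, we see that $\Corel^\circ$ contains every corelation between even objects. Taking $\Gamma$ to have one vertex, we see that $\Lag_k^\circ\cong\Rel_{k_0}$.

\section{Comparing the two behaviors}\label{sec:compare}

Let $a_1=\{(v,(\phi_1,\phi_2)):v=\phi_1-\phi_2\}$, let $a_n$ be its $n$-fold direct sum, and put $\alpha_n=\widehat{a_n}$. Then $\alpha_1$ identifies effort with $\phi_1-\phi_2$ and flow with $I_1=-I_2$. This is the relation in \cite[Thm.~5.4.4]{C2} up to the sign of the effort. We change the sign so that $\alpha_1$ is Lagrangian. Negating all efforts commutes with every $F(f)$, so naturality is unaffected.

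\begin{example}\label{ex:ghost}
There are three morphisms $0\to1$ in $\BG_k$. The open circuit $I'$ has two vertices and $L=k_0$. The short circuit $I$ has one vertex and $L=0$. The bond graph $M'DI'$ from the introduction has one vertex and $L=k_0$. Any natural transformation $\beta\maps F\Rightarrow KG$ has $\beta_0=\id_0$, and would give
\[ KG(I')=\beta_1F(I')=\beta_1F(M'DI')=KG(M'DI'), \]
which is false. So \cite[Thm.~5.4.4]{C2} fails over every field, whatever components are chosen.
\end{example}

The correct statement involves two natural numbers. For $f\maps m\to n$ define
\begin{align*}
h(f)&=\dim L_f(k)-\dim\Cut(\Gamma_f,k),\\
w(f)&=n-\#\{\text{components of $\Gamma_f$ that contain an output port}\}.
\end{align*}

\begin{theorem}\label{thm:lax}
Let $f\maps m\to n$ be any bond graph.
\begin{enumerate}
\item We have $\alpha_n^\dagger\,KG(f)\,\alpha_m=\widehat{\Cut(\Gamma_f,k)}$. This equals $F(f)$ if and only if $h(f)=0$.
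\item We have $KG(f)\,\alpha_m=\widehat U$ and $\alpha_nF(f)=\widehat W$, where $U$ is a subspace of $W$ of codimension $h(f)+w(f)$.
\end{enumerate}
Thus $\alpha$ is a lax natural transformation when the relations $\widehat L$ are ordered by inclusion of $L$. The naturality square for $f$ commutes if and only if $h(f)=0$ and no two output ports lie in the same component of $\Gamma_f$.
\end{theorem}

\begin{proof}
The relation $a_n^\dagger\,\Phi(Gf)\,a_m$ consists of the tuples $d\phi$, for $\phi$ a function on the vertices of $\Gamma_f$. Together with Lemma \ref{lem:semantics} this gives (1).

For (2), the space $U=\Phi(Gf)\,a_m$ is the image of the map sending $\phi$ to the values of $d\phi$ on the inputs and the values of $\phi$ on the output terminals. The space $W=a_nL_f(k)$ consists of all input efforts and output potentials whose associated efforts lie in $L_f(k)$. So $U\subseteq W$ by Lemma \ref{lem:semantics}, and $\dim W=\dim L_f(k)+n$. The kernel of the map defining $U$ consists of the $\phi$ with $d\phi=0$ that vanish on each component containing an output. Hence $\dim U=\dim\Cut(\Gamma_f,k)+n-w(f)$.
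\end{proof}

Among the generators, the square fails exactly for $D$ and $D'$, which have $w=1$. The proof in \cite{C2} checks $M$ and treats the other generators as similar, and this is where it breaks down.

The weaker comparison in (1) holds whenever the string diagram of $f$ has no cycles. It holds for generators and bare bonds, and is preserved by disjoint union. Suppose we join a port of one diagram to a port of a separate diagram. Given potentials on both with the same voltage at these ports, we can add a constant to the second so that they agree at both terminals. So $h=0$ is preserved by this operation too.

\section{Presenting the prop of bond graphs}\label{sec:present}

For $d\ge2$ let $P_d\maps1\to1$ split a bond into $d$ bonds using $0$-junctions and recombine them using $1$-junctions, so that $P_2=MD'$. In a groupoid $P_d(x,z)$ says that $x$ is a loop and $z=x^d$. Put $\Lp(x)=\exists z\,M(x,x,z)$, and let $\Lambda=(\id_1\otimes E'P_2)D'$, which has the formula $\Lp(x)(x=z)$. Writing $B$ for the braiding, consider these laws:
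\begin{align*}
&\text{(C)} && M(I'\otimes\id_1)M(\id_1\otimes I')=I'E',\\
&\text{(A)} && M(\Lambda\otimes\Lambda)=M(\Lambda\otimes\Lambda)B,\\
&\text{(K$_p$)} && EP_p=E'P_2 &&\text{for a given prime $p$},\\
&\text{(K$_0$)} && P_q^\dagger P_q=\Lambda=P_qP_q^\dagger &&\text{for all primes $q$},\\
&\text{(R)} && P_dP_d^\dagger P_d=P_d &&\text{for all $d\ge2$},\\
&\text{(S)} && P_q^\dagger P_q^\dagger P_qP_q=P_q^\dagger P_q,\quad P_qP_qP_q^\dagger P_q^\dagger=P_qP_q^\dagger &&\text{for all primes $q$}.
\end{align*}
In terms of wires, (C) says that cutting each wire of a bond in turn cuts the whole bond. In a groupoid, (C) says that the groupoid is connected and (A) that its vertex groups $V$ are abelian. Given this, (K$_p$) says that $V$ is a vector space over the prime field of characteristic $p\ge0$, and (R) always holds. The laws (S) say that $q^2v=0$ implies $qv=0$, and that $q^2V=qV$.

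\begin{theorem}\label{thm:present}
Let $f,g\maps m\to n$ be bond graphs.
\begin{enumerate}
\item Let $k$ have characteristic $p\ge0$. Then $G(f)=G(g)$ and $F(f)=F(g)$ if and only if $f=g$ follows from {\rm(J), (C), (A), (K$_p$)}. That is, these laws present $\BG_k$.
\item We have $f=g$ in $\BG_k$ for every field $k$ if and only if $f=g$ follows from {\rm(J), (C), (A), (R), (S)}.
\item We have $G(f)=G(g)$ and $L_f(V)=L_g(V)$ for every abelian group $V$ if and only if $f=g$ follows from {\rm(J), (C), (A), (R)}.
\end{enumerate}
\end{theorem}

The `if' directions follow from Lemma \ref{lem:semantics} and the descriptions just given. The converses take the rest of this section. Fix a quotient $\cP$ of $\cB$ satisfying (J).

\subsection{From logic to equations}

Setting $z'=z$ in \eqref{W1} shows that the atom $M(x,y,z)$ is idempotent under conjunction. Setting $a=b=c$ in \eqref{W3} gives $I(a)I(a)M(a,a,a)\equiv I(a)$. Multiplying by $M(a,a,a)$ gives $I(a)M(a,a,a)\equiv I(a)$, and therefore $I(a)I(a)\equiv I(a)$.

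Fix a countable list of \define{basic predicates}: morphisms of $\cP$, including $M$ and $I$, that are idempotent under conjunction. For now the list is just $M,I$. A \define{basic formula} is one whose atoms are basic predicates and equalities.

\begin{definition}
A \define{rule} is a pair $(\beta,\psi)$ of basic formulas in a common list of variables, with $\beta$ quantifier-free and $\beta\equiv\beta\psi$. A \define{model} is a set with a relation for each basic predicate, in which $\beta$ implies $\psi$ for every rule. We write $\varphi\models\psi$ if $\varphi$ implies $\psi$ in all models, and call formulas \define{equivalent} if each implies the other in all models. A basic formula $\exists\vv\,\theta_0(\x,\vv)$, with $\theta_0$ quantifier-free, is \define{rigid} if in each model there is at most one $\vv$ satisfying $\theta_0$ for each $\x$.
\end{definition}

\begin{lemma}\label{lem:chase}
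Let $\varphi$ and $\theta$ be basic formulas, with $\theta$ rigid.
\begin{enumerate}
\item If $\varphi\models\theta$, then $\varphi\equiv\varphi\theta$. In particular, equivalent rigid formulas are equal in $\cP$.
\item If $\theta\equiv\varphi$, then $\theta\models\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\exists\vv\,\theta_0(\x,\vv)$. For (1) we may assume that $\varphi$ is quantifier-free, since we can quantify the resulting equation afterwards.

We build quantifier-free formulas $\psi_0=\varphi,\psi_1,\dots$ in growing finite sets of variables. Let $A_j$ be the set of variables of $\psi_j$ modulo the equalities in $\psi_j$, with just the relations that $\psi_j$ lists. If a quantifier-free formula $\beta(\z)$ holds in $A_j$, then $\psi_j\equiv\psi_j\beta(\z)$, by substitution and idempotence. If also $(\beta,\exists\uu\,\gamma)$ is a rule, we may put $\psi_{j+1}=\psi_j\gamma(\z,\uu)$ with new variables $\uu$, and then $\psi_j\equiv\exists\uu\,\psi_{j+1}$.

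There are countably many rules and tuples, so we can arrange that every such step is eventually taken. The direct limit of the $A_j$ is then a model in which $\varphi(\x)$ holds. Hence $\theta_0(\x,\w)$ holds there for some tuple of variables $\w$, and so it already holds in some $A_j$. If $\y$ denotes the variables added up to that stage, then
\[ \varphi\equiv\exists\y\,\psi_j,\qquad\psi_j\equiv\psi_j\,\theta_0(\x,\w). \]
When $\theta$ is quantifier-free this proves $\varphi\equiv\varphi\theta$. In general, apply that case to the implication $\theta_0(\x,\w)\theta_0(\x,\vv)\models(\vv=\w)$. We obtain
\[ \theta_0(\x,\w)\,\exists\vv\,\theta_0(\x,\vv)\equiv\theta_0(\x,\w)\theta_0(\x,\w)\equiv\theta_0(\x,\w). \]
Thus $\psi_j\theta\equiv\psi_j$, and quantifying $\y$ gives $\varphi\theta\equiv\varphi$.

For (2), part (1) gives $\theta_0\equiv\theta_0\theta\equiv\theta_0\varphi$, so $(\theta_0,\varphi)$ is a rule.
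\end{proof}

\begin{lemma}
Every model is the set of arrows of a category, with composition $M$ and set of identities $I$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:chase}(2) repeatedly. By \eqref{W1}, $M$ is a partial operation. So both sides of the associative law and of \eqref{W2} are rigid. Hence $(xy)z$ is defined if and only if $x(yz)$ is, they are then equal, and this happens if and only if $xy$ and $yz$ are defined. Identifying the input and output in the unit laws shows that each $x$ has $e,e'\in I$ with $ex=x=xe'$. By \eqref{W3}, composable elements of $I$ are equal.

Now suppose $e''\in I$ and $e''x$ is defined. Then $e''(ex)$ is defined, so $e''e$ is defined, so $e''=e$ and $e''x=x$. The same argument works on the right. These are the arrows-only axioms for a category.
\end{proof}

\subsection{Connectedness}

The junction laws do not say that $D$ is the converse of $M$, or that arrows have inverses. We derive both from (C), along with a way to erase unconstrained edges.

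\begin{lemma}\label{lem:groupoid}
Suppose that $\cP$ also satisfies {\rm(C)}. Then:
\begin{enumerate}
\item every model is a nonempty connected groupoid;
\item $\exists a\,\Ar(a;v,w)\equiv I(v)I(w)$;
\item $E(x)\equiv I(x)$ and $D(z,x,y)\equiv M(x,y,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cu(x,y)$ and $\ca(x,y)$ be the formulas for $EM$ and $DI$. Since the $1$-junction is a special symmetric Frobenius monoid, both are symmetric in $x$ and $y$, and
\begin{align}
\exists y\,\cu(x,y)\ca(y,z)&\equiv(x=z),\label{F1}\\
\exists u\,M(x,y,u)\cu(u,z)&\equiv\exists v\,M(y,z,v)\cu(x,v),\label{F2}\\
D(z,x,y)&\equiv\exists w\,\ca(x,w)M(w,z,y),\label{F3}\\
\exists y,z\,\ca(y,z)M(y,z,v)&\equiv I(v).\label{F4}
\end{align}

(1) For the moment write $M$ as a product and put $\sigma=I'$. Then (C) reads $\sigma x\sigma=E'(x)\sigma$. Composing with $I$ and using $E'I=\id_0$ gives $\sigma\sigma=\sigma$. By symmetry and $EI'=\id_0$,
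\[ E(x\sigma)=E(x\sigma\sigma)=E(\sigma x\sigma)=E'(x). \]
In formulas, $\exists y\,\cu(x,y)\equiv\top$. With \eqref{F1} and \eqref{F2} this gives
\begin{equation}\label{eq:integral}
\exists y\,M(x,y,z)\equiv\exists y,v,w\,M(x,y,v)\cu(w,v)\ca(w,z)\equiv\exists w,u\,M(w,x,u)\ca(w,z).
\end{equation}
Let $\Src(e,x)=I(e)M(e,x,x)$, which says that $e$ is the source of $x$. The formulas $\Src(e,x)\,\exists u\,M(w,x,u)$ and $\Src(e,x)\,\exists u\,M(w,e,u)$ are rigid and equivalent in categories, so they are equal in $\cP$. Conjoin both with $\ca(w,e)$, quantify $w$, and apply \eqref{eq:integral}:
\[ \Src(e,x)\,\exists y\,M(x,y,e)\equiv\Src(e,x)\,\exists y\,M(e,y,e)\equiv\Src(e,x). \]
The last step is Lemma \ref{lem:chase}(1) again. By Lemma \ref{lem:chase}(2), every arrow in a model has a right inverse, so models are groupoids. They are nonempty because $\top\equiv\exists o\,I(o)$. They are connected because (C) says
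\[ \top\equiv\exists a,b,u\,M(x,b,u)M(a,u,z). \]

(2) In this last equation put $x=w$ and $z=v$, and conjoin with $I(v)I(w)$. The formula $\exists b,u\,I(v)I(w)M(w,b,u)M(a,u,v)$ forces $b=u=a^{-1}$. So it is rigid and equivalent to $\Ar(a;v,w)$, and the claim follows.

(3) By the unit law, \eqref{F4}, \eqref{F2} and \eqref{F1},
\[ E(x)\equiv\exists v\,\cu(x,v)I(v)\equiv\exists y,z,u\,M(x,y,u)\cu(u,z)\ca(z,y)\equiv\exists y\,M(x,y,y). \]
In groupoids $M(x,y,y)$ is equivalent to the rigid formula $\exists w\,\Ar(y;x,w)$. So (2) gives $E(x)\equiv\exists w\,I(x)I(w)\equiv I(x)$.

It follows that $\cu(x,y)$ is equal to a rigid formula saying $y=x^{-1}$. Hence $\exists y\,\cu(x,y)\cu(y,z)\equiv(x=z)$, and \eqref{F1} gives $\ca\equiv\cu$. Now the right side of \eqref{F3} is equal to a rigid formula equivalent to $M(x,y,z)$.
\end{proof}

\subsection{A normal form}

From now on assume (C). By Lemma \ref{lem:groupoid}(3), every morphism of $\cP$ is given by a formula in $M$ and $I$, and $P_d^\dagger(z,x)\equiv P_d(x,z)$. Put $\Pow_d(z)=\exists u\,P_d(u,z)$. Lemma \ref{lem:chase} gives $P_d(u,z')P_d(u,z)\equiv P_d(u,z)(z'=z)$, so the law (R) amounts to
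\begin{equation}\label{eq:R}
P_d(x,z)\Pow_d(z)\equiv P_d(x,z)\qquad\text{for all }d\ge2.
\end{equation}

\begin{lemma}\label{lem:R}
If the vertex groups of all models are vector spaces over $k_0$, then {\rm(R)} holds.
\end{lemma}

\begin{proof}
If $d\ne0$ in $k_0$, then $\Pow_d$ is rigid. Otherwise $P_d(u,z)$ is equivalent to $\Ar(u;z,z)$, so $\Pow_d(z)\equiv I(z)$ by Lemma \ref{lem:groupoid}(2). In both cases Lemma \ref{lem:chase}(1) gives \eqref{eq:R}.
\end{proof}

Suppose (R) holds. Quantifying $x$ in \eqref{eq:R} shows that $\Pow_d$ is idempotent, so we may add all the $\Pow_d$ to the list of basic predicates. The old rules are still rules, so our conclusions about models remain true. By \eqref{eq:R} and Lemma \ref{lem:chase}(2), in every model $\Pow_d$ is the set of $d$th powers of loops.

\begin{proposition}\label{prop:complete}
Suppose that $\cP$ satisfies {\rm(J), (C), (R)} and that all models have abelian vertex groups. If $\Gamma_f=\Gamma_g$, and $L_f(V)=L_g(V)$ whenever $V$ is the vertex group of a model, then $f=g$ in $\cP$.
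\end{proposition}

\begin{proof}
Every model has the form $\Pair(X)\times V$. Write $f$ as $\exists\uu\,\varphi_0(\x,\uu)$, with $\varphi_0$ a conjunction of atoms $M$, $I$ and equalities. Let $\Gamma_0$ be the graph of $\varphi_0$, whose edges are $\x$ and $\uu$. Deleting the edges $\uu$ gives a graph $\Gamma_1$, and deleting the isolated vertices of $\Gamma_1$ gives $\Gamma_f$. In abelian groups $\varphi_0$ is a system $H'\x+H\uu=0$ with integer matrices $H',H$.

\emph{Step 1: attach a cone.} Let $\theta=\varphi_0\prod_a\Ar(a;s(a),t(a))$, with $a$ running over the edges of $\Gamma_0$. Then $\exists\vv\,\theta$ is rigid and equivalent to $\varphi_0$, so they are equal in $\cP$. By Lemma \ref{lem:groupoid}(2) and $\exists o\,I(o)\equiv\top$, we have $\theta\equiv\exists o,\y\,\varphi_0C_{\Gamma_0}$. The solutions of the linear system contain the cut space of $\Gamma_0$. So by Lemma \ref{lem:semantics} and \eqref{eq:gauge}, $\varphi_0C_{\Gamma_0}$ is equivalent to the rigid formula
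\[ \chi=C_{\Gamma_0}\,(H'\bar\x+H\bar\uu=0). \]
Hence $f\equiv\exists o,\vv,\y,\uu\ \chi$.

\emph{Step 2: change variables.} Choose matrices $Q,Q'$, invertible over $\Z$, such that $Q'HQ$ is diagonal with nonnegative entries. With one new variable $w_j$ for each variable in $\uu$, put
\[ \chi'=C_{\Gamma_1}\prod_j\Ar(w_j;o,o)\,(Q'H'\bar\x+Q'HQ\w=0),\qquad\xi=\chi\,\chi'\,(\bar\uu=Q\w). \]
Given the other variables, $\uu$ and $\w$ determine each other in $\xi$. So $\exists\w\,\xi$ and $\exists\uu\,\xi$ are rigid, and they are equivalent to $\chi$ and $\chi'$ respectively. Therefore $\exists\uu\,\chi\equiv\exists\w\,\chi'$.

\emph{Step 3: eliminate.} Each $w_j$ now occurs in at most one equation, of the form $dw_j=c\cdot\bar\x$ with $d\ge1$. If it occurs in none, we remove it by Lemma \ref{lem:groupoid}(2). If $d=1$, we remove it together with its equation by Lemma \ref{lem:chase}(1). If $d\ge2$, that lemma lets us rewrite the conditions on $w_j$ as $\exists z\,(z=c\cdot\bar\x)P_d(w_j,z)$, and quantifying $w_j$ leaves $\exists z\,(z=c\cdot\bar\x)\Pow_d(z)$. Finally, an isolated vertex $v$ of $\Gamma_1$ occurs only in $\exists v,y_v\,\Ar(y_v;o,v)\equiv I(o)$, so we remove it. We arrive at
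\[ f\equiv\exists o,\vv,\y\ \ C_{\Gamma_f}\,\lambda_f(\bar\x), \]
where $\lambda_f$ is a conjunction of conditions $c\cdot\bar\x=0$ and $\Pow_d(c\cdot\bar\x)$. By construction these conditions define $L_f(V)$ in any abelian group $V$.

Since the $\Pow_d$ are basic predicates, $C_{\Gamma_f}\lambda_f$ is rigid. By hypothesis it is equivalent to $C_{\Gamma_g}\lambda_g$. So these formulas are equal in $\cP$, and hence so are $f$ and $g$.
\end{proof}

The same linear algebra has another consequence:
\begin{quote}
$(*)$\quad If $L_f(\Q)=L_g(\Q)$, there is a squarefree integer $r$ such that $L_f(V)=L_g(V)$ for every $\Z[1/r]$-module $V$.
\end{quote}
Indeed, once we invert the finitely many $d$ that occur, $\lambda_f$ and $\lambda_g$ become systems of linear equations. They have the same row space over $\Q$, and hence over some $\Z[1/r]$.

\begin{proof}[Proof of Theorem \ref{thm:present}]
In each case let $\cP$ be the prop with the stated presentation. Both sides of (A) are rigid, so models have abelian vertex groups by Lemma \ref{lem:chase}(2). Part (3) is now immediate from Proposition \ref{prop:complete}.

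For (1) with $p>0$, the law (K$_p$) gives $\Lp(x)\equiv\exists z\,P_p(x,z)I(z)$, so every vertex group is killed by $p$. For $p=0$, the law (K$_0$) gives
\[ \exists z\,P_q(x,z)P_q(y,z)\equiv\Lp(x)(x=y),\qquad\Lp(z)\equiv\Pow_q(z). \]
The left sides are rigid, so multiplication by $q$ is injective and surjective on every vertex group. In either case the vertex groups are vector spaces over $k_0$. Now apply Lemma \ref{lem:R}, Proposition \ref{prop:complete} and \eqref{eq:flat}.

For (2), let $V$ be the vertex group of a model and $V[q]$ the kernel of multiplication by $q$. The first law in (S) has rigid sides and gives $V[q^2]=V[q]$. The second gives $\Pow_{q^2}\equiv\Pow_q$, so $q^2V=qV$. Thus $V=V[q]\oplus qV$, with $q$ acting invertibly on $qV$. Taking $r$ from $(*)$ and repeating this for each prime factor, we get
\[ V=\bigoplus_{q\mid r}V[q]\ \oplus\ rV, \]
where $rV$ is a $\Z[1/r]$-module. The relations $L_f$ and $L_g$ agree on each summand by \eqref{eq:flat} and $(*)$, so they agree on $V$. Proposition \ref{prop:complete} finishes the proof.
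\end{proof}

The presentation in part (1) cannot be shortened, with one exception.

\begin{corollary}
The prop $\BG_k$ has a finite presentation if and only if $k$ has positive characteristic. Apart from {\rm(A)} in characteristic $2$, no equation in {\rm(C), (A), (K$_p$)} follows from {\rm(J)} and the others.
\end{corollary}

\begin{proof}
In characteristic $0$, any finite set of valid equations holds in the group $\Z/q^2$ for all large primes $q$, by $(*)$. But (K$_0$) fails in this group.

For independence we exhibit groupoids that violate one equation only. For (C), use the discrete groupoid with two objects. For (A), use the Heisenberg group over $k_0$. For (K$_p$) with $p>0$, use $\Z$. For the two equations of (K$_0$) at $q$, use the Pr\"ufer $q$-group and the localization $\Z_{(q)}$.
\end{proof}

\section{Quotients of the prop of bond graphs}\label{sec:quot}

We can now say in what sense a bond graph has exactly two behaviors. A \define{congruence} on a prop is an equivalence relation on each homset, compatible with composition and tensoring. We write $\ker F$ for the congruence that identifies $f$ and $g$ when $F(f)=F(g)$.

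\begin{theorem}\label{thm:four}
The prop $\BG_k$ has exactly four congruences: equality, $\ker F$, $\ker G$, and the total congruence.
\end{theorem}

\begin{proof}
These four are distinct by Example \ref{ex:ghost}. Let $\sim$ be any congruence. We compute with formulas, which are equal in $\BG_k$ if and only if they agree in all $\Pair(X)\times V$ with $V$ a vector space over $k_0$. For a terminal $a$, let $[o=a]$ be the formula saying that the object $o$ is the corresponding end of its port.

Suppose first that $f\sim g$ with $\Gamma_f\ne\Gamma_g$. Say the terminals $a,b$ are joined in $\Gamma_g$ but not in $\Gamma_f$. Conjoin $f$ and $g$ with $[o=a][o'=b]$ and quantify all the ports. This gives $I(o)I(o')\sim I(o)(o=o')$. Any formula $\varphi$ equals $\exists(o_a)_a\,\varphi\prod_a[o_a=a]$, where $a$ runs over its terminals, and modulo $\sim$ we may now identify all the $o_a$. So every pair $(\Gamma,L)$ is congruent to the pair with the same $L$ and a single vertex. Thus $\sim$ contains $\ker F$.

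Suppose next that $f\sim g$ with $L_f(k_0)\ne L_g(k_0)$. After conjoining both with the statement that all terminals coincide, we may assume that both graphs have one vertex. Choose an integer vector $c$ annihilating one of the two subspaces but not the other. Conjoining with $(z=c\cdot\x)$ and quantifying $\x$ gives $I(z)\sim\Lp(z)$. In $N_{\Gamma,L}$, each condition $c\cdot\bar\x=0$ can be written as $\exists z\,(z=c\cdot\bar\x)I(z)$, and becomes vacuous when $I(z)$ is replaced by $\Lp(z)$. So $(\Gamma,L)\sim(\Gamma,k_0^{m+n})$, and $\sim$ contains $\ker G$.

If neither case occurs, $\sim$ is equality. If only the first occurs, $\sim$ is contained in $\ker F$ and so equals it. If only the second occurs, $\sim$ is $\ker G$. If both occur, every pair is congruent to the pair with one vertex and $L=k_0^{m+n}$.
\end{proof}

We turn to the two conjectures of \cite{C2}. Conjecture 5.2.5 proposes that $\Corel^\circ$ is presented by (J) together with $P_2=P_2^\dagger$ and $P_2P_2=P_2$. Conjecture 5.3.3 proposes that $\Lag_k^\circ$ is presented by the following laws: both junctions are extraspecial commutative Frobenius monoids, $(M,I,D',E')$ and $(M',I',D,E)$ are bimonoids, and $P_2^\dagger=P_2^{-1}$.

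\begin{theorem}\label{thm:conj}
\leavevmode
\begin{enumerate}
\item Conjecture 5.2.5 is false. It becomes true when the single equation {\rm(C)} is added.
\item Conjecture 5.3.3 is false over every field. It becomes true when $P_2^\dagger=P_2^{-1}$ is replaced by {\rm(K$_p$)}, where $p$ is the characteristic of $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The discrete groupoid with two objects satisfies the conjectured equations but not (C), which holds in $\Corel^\circ$. Now let $\cP$ be presented by the conjectured equations and (C). By Lemmas \ref{lem:chase}(2) and \ref{lem:groupoid}, every loop in a model satisfies $x^4=x$ and $x^4=x^2$. So all vertex groups are trivial. By Lemma \ref{lem:R} and Proposition \ref{prop:complete}, $f=g$ in $\cP$ whenever $\Gamma_f=\Gamma_g$. Conversely, all the equations of $\cP$ hold in $\Corel^\circ$.

(2) In characteristic $2$ the morphism $F(P_2)$ is not invertible. Otherwise choose an odd prime $q\ne p$. The group $\Z/q$ satisfies the conjectured equations but not $P_q^\dagger P_q=\id_1$, which holds in $\Lag_k^\circ$.

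Now let $\cP$ have the corrected presentation. It satisfies (J), because bimonoids are weak bimonoids, and it satisfies (A). To get (C), write $\sigma=I'$ again. The bimonoid law $D\sigma=\sigma\otimes\sigma$ and the Frobenius law give $x\sigma=E(x\sigma)\sigma$. Applying $E'$, and using $E'M=E'\otimes E'$ and $E'\sigma=\id_0$, we get $E(x\sigma)=E'(x)$. So $x\sigma=E'(x)\sigma$, and hence $\sigma x\sigma=E'(x)\sigma$, which is (C).

By Theorem \ref{thm:present}, $\cP$ is a quotient of $\BG_k$. Its congruence is contained in $\ker F$. It is not equality, since $MB=M$ holds in $\cP$ but fails under $G$. By Theorem \ref{thm:four} it is $\ker F$.
\end{proof}

Since $\Lag_k^\circ\cong\Rel_{k_0}$, the presentation in (2) is a variant of those in \cite{BE,BSZ}.

One might still hope to obtain a natural transformation by translating junctions into wires differently, perhaps with more than two wires in each bond. Our last result rules this out.

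\begin{theorem}\label{thm:nogo}
Let $G'\maps\cB\to\Corel$ be a strict symmetric monoidal functor with $G'(1)=r>0$ that sends the $0$-junction to a Frobenius monoid. Then there is no natural transformation $F\Rightarrow KG'$ or $KG'\Rightarrow F$, even if its components may be arbitrary linear relations.
\end{theorem}

\begin{proof}
Suppose $\beta\maps F\Rightarrow KG'$ is natural. Necessarily $\beta_0=\id_0$, so $KG'(f)=\beta_nF(f)$ for all $f\maps0\to n$. Since $K$ is faithful, $F(f)=F(g)$ implies $G'(f)=G'(g)$ for such morphisms. The same then holds for all morphisms, because inputs can be bent into outputs using the $0$-junction. For a transformation in the other direction we reach this conclusion using morphisms $n\to0$.

By Theorem \ref{thm:four}, the congruence $\ker G'$ is therefore either $\ker F$ or total. In the first case $G'$ embeds $\Rel_{k_0}$ in $\Corel$. But there are at least $2^{n^2}$ linear relations $n\to n$ and at most $(2rn)^{2rn}$ corelations $rn\to rn$, which is a contradiction for large $n$. In the second case the braiding on $r+r$ is the identity corelation, so $r=0$.
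\end{proof}

\end{document}
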